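\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hmargin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spec}{Sp}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ham}{\mathcal{H}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\title{A short proof of the involution theorem\\ for the quadratic Szeg\H{o} hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\refname}{Bibliography}
\maketitle

\begin{abstract}
Thirouin discovered conservation laws $\ell_k$ for the quadratic Szeg\H{o} equation
\[ i\partial_tu=2J\Pi(|u|^2)+\bar Ju^2,\qquad J=\int_{\mathbb T}|u|^2u,\]
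and showed that, together with the eigenvalues $\sigma_k^2$ of the squared shifted Hankel operator, they form a Poisson commuting family. We give a direct proof, which works at every point of $H^{1/2}_+$ and uses no Lax pair, no action-angle coordinates and no approximation by rational functions. It rests on the identity $\im(f^2\vert g^2)=\im[(f\vert g)^2]$, valid whenever $f$ and $g$ solve eigenvalue equations for the same antilinear Hankel operator up to additive constants.
\end{abstract}

\section{Introduction}

\paragraph{The equation and its Poisson bracket.}
Let $\mathbb T$ be the unit circle, with variable $z$ and normalized Lebesgue measure, and let $(f\vert g)=\int_{\mathbb T}f\bar g$. A subscript $+$ on a function space selects the functions without negative Fourier modes, and $\Pi$ is the orthogonal projector from $L^2$ onto $L^2_+$. The quadratic Szeg\H{o} equation, introduced by Thirouin in \cite{T1}, is
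\begin{equation}\label{quad}
i\partial_tu=2J\Pi(|u|^2)+\bar Ju^2,\qquad J=J(u):=\int_{\mathbb T}|u|^2u .
\end{equation}

We call a real functional $F$ \emph{admissible} if it is $C^1$ on an open subset of $H^{1/2}_+$ and $dF(u)\cdot h=\re(\nabla F(u)\vert h)$, where $\nabla F$ is continuous with values in $L^2_+$. For the symplectic form $\omega(f,g)=\im(f\vert g)$, the Hamiltonian vector field of $F$ is $X_F=-i\nabla F$, and
\[ \{F,G\}=\omega(X_F,X_G)=\omega(\nabla F,\nabla G).\]
The mass $Q=\|u\|_{L^2}^2$ and the energy $\Ham=\frac12|J|^2$ are admissible, because $H^{1/2}\subset L^4$. Equation \eqref{quad} reads $\dot u=X_\Ham(u)$.

\paragraph{Hankel operators.}
Let $S$ be the multiplication by $z$ on $L^2_+$. For $u\in H^{1/2}_+$, the operators
\[ H_uf:=\Pi(u\bar f),\qquad K_u:=H_uS=S^*H_u=H_{S^*u}\]
are antilinear and Hilbert--Schmidt on $L^2_+$. For $f,g\in L^4_+$,
\begin{equation}\label{sym}
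(H_uf\vert g)=(u\vert fg)=(H_ug\vert f),\qquad (K_uf\vert g)=(u\vert zfg)=(K_ug\vert f).
\end{equation}
The symmetry in $f$ and $g$ extends to $L^2_+$, so $H_u^2$ and $K_u^2$ are linear, compact and nonnegative. Since $SS^*=I-(\cdot\vert1)1$, they are related by
\begin{equation}\label{rankone}
K_u^2=H_u^2-(\cdot\vert u)u .
\end{equation}
We write $w:=\Pi(|u|^2)$, so that $u=H_u1$ and $w=H_u^21$.

\paragraph{The conservation laws.}
Let $\sigma_1^2>\sigma_2^2>\cdots$ be the distinct positive eigenvalues of $K_u^2$, and put $\sigma_\infty=0$. If $P_k$ is the orthogonal projector onto $\ker(K_u^2-\sigma_k^2)$, the quantities found in \cite{T3} are
\[ \ell_k:=(2Q+\sigma_k^2)\|P_ku\|_{L^2}^2-\|P_kw\|_{L^2}^2,\qquad 1\leq k\leq\infty .\]

A multiple eigenvalue can split when $u$ is perturbed, so we must say how these quantities are differentiated at $u$. Take a small circle $\mathcal C_k$ around $\sigma_k^2(u)$, separating it from the rest of $\spec K_u^2$. For $v$ near $u$, we continue $\sigma_k^2$ as the mean, with multiplicities, of the eigenvalues of $K_v^2$ inside $\mathcal C_k$, and $\ell_k$ as the sum of the corresponding $\ell_j(v)$. When $\sigma_1^2(u),\dots,\sigma_k^2(u)$ are simple, which is the setting of the computations in \cite{T3}, these are just the functions $\sigma_k^2(v)$ and $\ell_k(v)$.

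Our aim is a short proof of the main result of \cite{T3}.

\begin{thm}[Thirouin {\cite[Theorem 2]{T3}}]\label{main}
At every $u\in H^{1/2}_+$ and for all $j,k\geq1$,
\[ \{\ell_j,\ell_k\}=0,\qquad\{\ell_j,\sigma_k^2\}=0,\qquad\{\sigma_j^2,\sigma_k^2\}=0 .\]
Moreover, all the $\sigma_k^2$ and all the $\ell_k$, including $\ell_\infty$, are constant along every solution of \eqref{quad} which is continuous from a time interval into $H^{1/2}_+$.
\end{thm}

If $K_u$ has finite rank, then $0$ is isolated in the spectrum and $\ell_\infty$ can be continued in the same way. Our proof then covers its brackets too.

The argument goes as follows.
\begin{itemize}
\item Consider the generating series
\begin{equation}\label{defL}
\Ls(x):=\sum_{1\leq k\leq\infty}\frac{\ell_k}{x-\sigma_k^2},\qquad x\in\mathbb C\setminus\spec K_u^2 .
\end{equation}
Let $\Nc_u$ be the closed \emph{real} subspace of $L^2_+$ spanned by the vectors
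\begin{equation}\label{defN}
u,\qquad ze^2\quad(K_ue=\sigma e,\ \sigma>0),\qquad \nabla\Ls(\lambda^2)\quad(\lambda>\|H_u\|).
\end{equation}
It contains the gradients of $\sigma_k^2$, $\ell_k$ and $\Ham$. The whole theorem will thus follow from the vanishing of $\omega$ on $\Nc_u$.

\item We use the real-linear resolvent $(\lambda-H_u)^{-1}$, applied to two well-chosen constants. This expresses $\nabla\Ls(\lambda^2)$ through the squares of two functions, each solving an eigenvalue equation for $H_u$ up to a constant.

\item Lemma \ref{squares} computes $\omega$ on any two such squares, by Parseval's formula. All three families of brackets come from this lemma.
\end{itemize}

\paragraph{Connection with earlier work.}
The relation $\{\sigma_j^2,\sigma_k^2\}=0$ is due to G\'erard and Grellier \cite{GG2}, who derived it from the Lax pairs of the cubic Szeg\H{o} hierarchy \cite{GG1}. For the rest of Theorem \ref{main}, the only proof we know is that of \cite{T3}, which adapts the method of Xu \cite{Xu} for a perturbed cubic equation. There, the conservation of $\ell_k$ comes from the Lax pair of \eqref{quad}, and $\{\ell_j,\sigma_k^2\}=0$ from a further Lax pair, built for the flow of a generating function. The relation $\{\ell_j,\ell_k\}=0$ is obtained for generic rational functions, by a long computation in the action-angle coordinates of the cubic equation \cite{GG2,GG3} which also uses commutation results from \cite{GG1,Xu}.

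None of these results is needed below. We use only the embedding $H^{1/4}(\mathbb T)\subset L^4(\mathbb T)$ and the basic spectral theory of compact operators. We do borrow several ideas. The series \eqref{defL} and Lemma \ref{formula} are, up to a change of variable, in \cite[Proposition 5.1 and Lemma 4.1]{T3}; we reprove the lemma from the rank-one resolvent identity used in \cite{GG2,Xu}. The comparison of Fourier coefficients in Lemma \ref{squares} is a variant of the argument of Adamyan, Arov and Krein \cite{AAK} showing that the two members of a Schmidt pair have the same modulus. Computing brackets from squared eigenfunctions is classical in Sturm--Liouville theory \cite{PT}. The substitution $z\mapsto z^2$ is a familiar device for Szeg\H{o} equations \cite{Xu,T2}.

\paragraph{Plan of the paper.}
Section \ref{prelim} contains the identity on squares and the gradients of the eigenvalues. In Section \ref{series} we compute the gradient of $\Ls$. In Section \ref{brackets} we show that $\omega$ vanishes on $\Nc_u$ and deduce Theorem \ref{main}.

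\section{Preliminaries: eigenvectors of \texorpdfstring{$H_u$ and $K_u$}{Hu and Ku}}\label{prelim}

\paragraph{An identity on squares.}
The following lemma is the basis of all our bracket computations.

\begin{lemma}\label{squares}
Let $u\in H^{1/2}_+$, $f,g\in L^4_+$ and $\lambda,\mu>0$. If $H_uf-\lambda f$ and $H_ug-\mu g$ are constant functions, then
\[ \omega(f^2,g^2)=\im\big[(f\vert g)^2\big].\]
\end{lemma}

\begin{proof}
Let $c_n$, $n\in\mathbb Z$, be the Fourier coefficients of $f\bar g\in L^2$. For $n\geq1$, the constants are orthogonal to $z^nf$ and $z^ng$, so \eqref{sym} gives
\[ \lambda c_n=(H_uf\vert z^ng)=(u\vert z^nfg)=(H_ug\vert z^nf)=\mu\,\overline{c_{-n}} .\]
Hence $c_nc_{-n}$ is real. By Parseval's formula, $(f^2\vert g^2)=\int_{\mathbb T}(f\bar g)^2=c_0^2+2\sum_{n\geq1}c_nc_{-n}$, and $c_0=(f\vert g)$.
\end{proof}

\paragraph{Regularity.}
The next lemma ensures that the functions we shall square belong to $L^4$. We use the norms $\|f\|_{H^s}^2=\sum_{n\geq0}(1+n)^{2s}|\hat f(n)|^2$. Spectra, and the norm $\|H_u\|$, always refer to $L^2_+$.

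\begin{lemma}\label{reg}
For $u\in H^{1/2}_+$ and $x\notin\spec K_u^2$, the operator $(x-K_u^2)^{-1}$ is bounded on $H^{1/4}_+$. As such, it is smooth in $(x,u)$ and holomorphic in $x$. The eigenvectors of $K_u^2$ with positive eigenvalue belong to $H^{1/4}_+$. The same statements hold for $H_u^2$.
\end{lemma}

\begin{proof}
The squared Hilbert--Schmidt norm of $H_u$ on $H^{1/4}_+$ is
\[ \sum_{n,m\geq0}\sqrt{\frac{1+n}{1+m}}\,|\hat u(n+m)|^2\leq\sum_{N\geq0}|\hat u(N)|^2\sum_{m=0}^N\sqrt{\frac{1+N}{1+m}}\leq2\|u\|_{H^{1/2}}^2 .\]
So $H_u$ and $K_u=H_{S^*u}$ are compact on $H^{1/4}_+$, and depend linearly and continuously on $u$. If $x\notin\spec K_u^2$, then $x\neq0$ and $x-K_u^2$ is injective, hence invertible on $H^{1/4}_+$ by the Fredholm alternative. This gives the statements on the resolvent. By the formula $P_k=\frac1{2i\pi}\int_{\mathcal C_k}(x-K_u^2)^{-1}dx$, $k<\infty$, the projector $P_k$ preserves $H^{1/4}_+$. It has finite rank and $H^{1/4}_+$ is dense in $L^2_+$, so its whole range lies in $H^{1/4}_+$. The proof for $H_u^2$ is identical.
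\end{proof}

\paragraph{Gradients of the eigenvalues.}
By \eqref{sym}, the derivative $D_h:=K_hK_u+K_uK_h$ of $K_u^2$ in the direction $h\in H^{1/2}_+$ satisfies
\begin{equation}\label{dK}
(D_hf\vert g)=(h\vert zg\,K_uf)+(zf\,K_ug\vert h),\qquad f,g\in H^{1/4}_+ .
\end{equation}
If $K_ue=\sigma e$ and $K_ue'=\sigma'e'$ with $\sigma,\sigma'>0$, then \eqref{sym} also gives $\sigma(e\vert e')=\sigma'(e'\vert e)$, whence
\begin{equation}\label{real}
(e\vert e')\in\mathbb R .
\end{equation}
On $\ker(K_u^2-\sigma^2)$ the map $K_u/\sigma$ is an antilinear involution, so its fixed vectors span this space over $\mathbb C$. By \eqref{real}, the space has an orthonormal basis of vectors $e$ with $K_ue=\sigma e$.

\begin{lemma}\label{gradsigma}
Fix $u$, an index $k<\infty$ and a real polynomial $p$. For $v$ near $u$, let $P(v)$ be the spectral projector of $K_v^2$ for the inside of $\mathcal C_k$. Then $T_p(v):=\tr\big(p(K_v^2)P(v)\big)$ is admissible, and $\nabla T_p(v)$ is a real linear combination of vectors $ze^2$ with $K_ve=\sigma e$, $\sigma>0$.
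\end{lemma}

\begin{proof}
Apply $P(v)$ to a basis of the range of $P(u)$ and orthonormalize in $L^2$. By Lemma \ref{reg}, this yields an orthonormal basis of the range of $P(v)$ which is smooth in $v$ with values in $H^{1/4}_+$. In particular $T_p$ is smooth. Differentiating $P^2=P$ shows that $dP$ maps the range of $P$ into its kernel and the kernel into the range. So $dP$ does not contribute to the derivative of the trace, and, with $D_h$ taken at $v$,
\[ dT_p(v)\cdot h=\tr\big(D_h\,p'(K_v^2)P(v)\big).\]
Evaluating this trace in the above basis with \eqref{dK} shows that $T_p$ is admissible. Evaluating it in an orthonormal basis $(e_n)$ with $K_ve_n=s_ne_n$, $s_n>0$, gives $\nabla T_p(v)=\sum_n2s_np'(s_n^2)\,ze_n^2$.
\end{proof}

\section{The generating series of the \texorpdfstring{$\ell_k$}{lk}}\label{series}

\subsection{An expression in terms of \texorpdfstring{$H_u$}{Hu}}

By the spectral theorem,
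\begin{equation}\label{LK}
\Ls(x)=(2Q+x)\big((x-K_u^2)^{-1}u\big\vert u\big)-Q-\big((x-K_u^2)^{-1}w\big\vert w\big).
\end{equation}
For real $\lambda>\|H_u\|$, we set
\[ R:=(\lambda^2-H_u^2)^{-1},\qquad a:=\lambda\big(1+(Ru\vert u)\big)>0,\qquad b:=(Ru\vert w).\]

\begin{lemma}\label{formula}
For $\lambda>\|H_u\|$,
\begin{equation}\label{Lab}
\Ls(\lambda^2)=2Q+2\lambda^2-\lambda\,\frac{2Q+\lambda^2+a^2-|b|^2}{a}.
\end{equation}
As $x\to\infty$,
\begin{equation}\label{infty}
\Ls(x)=\frac{Q^2}{x}+\frac{2\Ham-Q^3}{x^2}+O(|x|^{-3}).
\end{equation}
\end{lemma}

\begin{proof}
Put $x=\lambda^2$ and $r=(Ru\vert u)$. By \eqref{rankone},
\[ (x-K_u^2)^{-1}=R-\frac{(\cdot\vert Ru)Ru}{1+r}.\]
Since $R$ commutes with $H_u$, we have $(Rw\vert w)=(H_u^2u\vert Ru)=xr-Q$. So \eqref{LK} becomes
\[ \Ls(x)=\frac{(2Q+x)r}{1+r}-xr+\frac{|b|^2}{1+r}=\frac{2Qr-xr^2+|b|^2}{1+r}.\]
Substituting $r=a/\lambda-1$ gives \eqref{Lab}. As $x\to+\infty$, we have $xr=Q+O(1/x)$ and $xb=J+O(1/x)$, so the last numerator equals
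\[ \frac{Q^2-(xr-Q)^2}{x}+|b|^2=\frac{Q^2}x+\frac{|J|^2}{x^2}+O(x^{-3}).\]
Dividing by $1+r$ gives \eqref{infty} on the positive axis. This suffices, as $\Ls$ is holomorphic at infinity.
\end{proof}

\subsection{From \texorpdfstring{$\Ls$}{L} to the conservation laws}

\begin{prop}\label{belong}
The functionals $\sigma_k^2$, $\ell_k$, and $\Ls(x)$ for real $x\notin\spec K_u^2$, are admissible near $u$. The gradients of $\sigma_k^2$, $\ell_k$ and $\Ham$ at $u$ belong to $\Nc_u$.
\end{prop}

\begin{proof}
For $\sigma_k^2$, this is Lemma \ref{gradsigma} with $p(X)=X/m$, where $m$ is the rank of $P_k$.

Differentiate \eqref{LK} with respect to $u$, using \eqref{dK} and $(dw\cdot h\vert g)=(h\vert ug)+(u\bar g\vert h)$. In each term, $h$ is paired with a product of two functions which, by Lemma \ref{reg}, are continuous in $(x,u)$ with values in $L^4$. Thus $d\Ls(x)$ extends to a bounded real-linear map $L^2_+\to\mathbb C$, which is continuous in $(x,u)$. By density, $d\Ls(x)\cdot h$ is holomorphic in $x$ for every $h\in L^2_+$. Near $u$, formulae \eqref{defL} and \eqref{infty} give
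\begin{equation}\label{contour}
\ell_k=\frac1{2i\pi}\int_{\mathcal C_k}\Ls(x)\,dx,\qquad 2\Ham-Q^3=\frac1{2i\pi}\int_{\mathcal C}x\Ls(x)\,dx,
\end{equation}
where $\mathcal C$ is a large circle. The admissibility statements follow.

Now let $h\in L^2_+$ be orthogonal to $\Nc_u$ for the real scalar product $\re(\cdot\vert\cdot)$. Then $dQ\cdot h=0$. Also $d\Ls(x)\cdot h$ vanishes for real $x>\|H_u\|^2$, hence on the connected set $\mathbb C\setminus\spec K_u^2$. By \eqref{contour}, $d\ell_k\cdot h=d\Ham\cdot h=0$. Since $\Nc_u$ is closed, it contains $\nabla\ell_k$ and $\nabla\Ham$.
\end{proof}

\subsection{The gradient of \texorpdfstring{$\Ls$}{L}}

Let $\lambda>\|H_u\|$ and let $\zeta\in\mathbb C$ with $|\zeta|=1$. The real-linear operator $\lambda-H_u$ is invertible, with inverse $R(\lambda+H_u)$. We define a function and a real functional by
\[ \phi_{\lambda,\zeta}:=\lambda(\lambda-H_u)^{-1}\zeta=\lambda^2\zeta R1+\lambda\bar\zeta Ru,\qquad G_{\lambda,\zeta}:=a+\re(b\bar\zeta^2).\]
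When we differentiate with respect to $u$, the parameters $\lambda$ and $\zeta$ are always kept fixed.

\begin{lemma}\label{gradG}
The function $\phi=\phi_{\lambda,\zeta}$ belongs to $L^4_+$ and satisfies
\begin{equation}\label{phi}
H_u\phi=\lambda(\phi-\zeta),\qquad\lambda(\phi\vert1)=a\zeta+b\bar\zeta+(u\vert1)\bar\zeta .
\end{equation}
Moreover, $\nabla G_{\lambda,\zeta}=\phi^2-\zeta^2$.
\end{lemma}

\begin{proof}
Lemma \ref{reg} gives $\phi\in L^4_+$, and the first identity is the definition of $\phi$. The second one follows from
\[ (Ru\vert u)=(H_u^21\vert R1)=\lambda^2(R1\vert1)-1,\qquad b=(Ru\vert H_u^21)=\lambda^2(Ru\vert1)-(u\vert1).\]
It implies $G_{\lambda,\zeta}=\lambda\re(\phi\vert\zeta)-\re(u\vert\zeta^2)$. Now $d\phi\cdot h=(\lambda-H_u)^{-1}H_h\phi$, and $H_u$ is symmetric for $\re(\cdot\vert\cdot)$. Therefore
\[ dG_{\lambda,\zeta}\cdot h=\re(H_h\phi\vert\phi)-\re(h\vert\zeta^2)=\re(h\vert\phi^2-\zeta^2).\qedhere\]
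\end{proof}

Fix the point $u$. We say that $\zeta$ is \emph{adapted} to $\lambda$ if $b\bar\zeta^2$ is real at $u$. Such a $\zeta$ always exists, and then $i\zeta$ is adapted as well.

\begin{lemma}\label{gradL}
Let $\zeta$ be adapted to $\lambda$, and set
\[ G_+:=G_{\lambda,\zeta},\qquad G_-:=G_{\lambda,i\zeta},\qquad g_\pm:=2Q+\lambda^2-G_\pm^2 .\]
Then, at the point $u$,
\begin{equation}\label{nablaL}
\nabla\Ls(\lambda^2)=4\Big(1-\frac\lambda a\Big)u+\frac{\lambda}{2a^2}V,\qquad V:=g_-\nabla G_++g_+\nabla G_- .
\end{equation}
\end{lemma}

\begin{proof}
Near $u$ we have $G_++G_-=2a$ and $G_+G_-=a^2-|b|^2+\big(\im(b\bar\zeta^2)\big)^2$. The last square vanishes at $u$ together with its differential. So, by \eqref{Lab}, $\Ls(\lambda^2)$ has the same differential at $u$ as
\[ 2Q+2\lambda^2-2\lambda\,\frac{2Q+\lambda^2+G_+G_-}{G_++G_-}.\]
The partial derivatives of this expression with respect to $Q$ and $G_\pm$ are $2-2\lambda/a$ and $\lambda g_\mp/(2a^2)$. Finally, $\nabla Q=2u$.
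\end{proof}

\section{Computation of the Poisson brackets}\label{brackets}

\subsection{The brackets of the functionals \texorpdfstring{$G_{\lambda,\zeta}$}{G}}

\begin{lemma}\label{GG}
Let $\lambda,\mu>\|H_u\|$, let $\zeta$ be adapted to $\lambda$ and $\eta$ to $\mu$, and set $G=G_{\lambda,\zeta}$, $G'=G_{\mu,\eta}$. Then, at the point $u$,
\[ (\lambda^2-\mu^2)\{G,G'\}=\big[(\lambda^2-G^2)-(\mu^2-G'^2)\big]\im(\zeta^2\bar\eta^2).\]
\end{lemma}

\begin{proof}
Write $\phi=\phi_{\lambda,\zeta}$, $\psi=\phi_{\mu,\eta}$, and
\[ \alpha=(\phi\vert\eta),\qquad\beta=(\zeta\vert\psi),\qquad\gamma=(\phi\vert\psi),\qquad\delta=\zeta\bar\eta .\]
Since $\phi$ and $\psi$ have no negative modes, $(\phi^2\vert\eta^2)=\alpha^2$ and $(\zeta^2\vert\psi^2)=\beta^2$. Lemmas \ref{gradG} and \ref{squares} thus give
\begin{equation}\label{four}
\{G,G'\}=\omega(\phi^2-\zeta^2,\psi^2-\eta^2)=\im(\gamma^2-\alpha^2-\beta^2)+\im(\delta^2).
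\end{equation}
By \eqref{phi}, the symmetry $(H_u\phi\vert\psi)=(H_u\psi\vert\phi)$ reads $\lambda\gamma-\mu\bar\gamma=\lambda\beta-\mu\bar\alpha$. We square this and take imaginary parts:
\[ (\lambda^2-\mu^2)\im(\gamma^2)=\lambda^2\im(\beta^2)-\mu^2\im(\alpha^2)+2\lambda\mu\im(\alpha\bar\beta).\]
Equivalently,
\begin{equation}\label{three}
(\lambda^2-\mu^2)\im(\gamma^2-\alpha^2-\beta^2)=-\im\big[(\lambda\alpha-\mu\bar\beta)^2\big].
\end{equation}
As $\zeta$ is adapted, $a\zeta+b\bar\zeta=G\zeta$, and similarly for $\eta$. The second identity in \eqref{phi} then yields
\[ \lambda\alpha=G\delta+(u\vert1)\bar\zeta\bar\eta,\qquad\mu\bar\beta=G'\bar\delta+(u\vert1)\bar\zeta\bar\eta .\]
So $\lambda\alpha-\mu\bar\beta=G\delta-G'\bar\delta$, and the right-hand side of \eqref{three} equals $(G'^2-G^2)\im(\delta^2)$. Inserting this in \eqref{four} proves the lemma.
\end{proof}

\subsection{The symplectic form vanishes on \texorpdfstring{$\Nc_u$}{Nu}}

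\begin{prop}\label{isotropic}
For every $u\in H^{1/2}_+$, we have $\omega=0$ on $\Nc_u\times\Nc_u$.
\end{prop}

\begin{proof}
It suffices to consider pairs of generators from \eqref{defN}.

\smallskip
\emph{Pairs containing $u$.} The number $(u\vert ze^2)=(K_ue\vert e)$ is real. Next, $K_u^2$ and $w$ are unchanged when $u$ is multiplied by $e^{i\theta}$, hence so is $\Ls(\lambda^2)$. Differentiating in $\theta$ gives $\omega(u,\nabla\Ls(\lambda^2))=0$. In particular, $\omega(u,V)=0$ in \eqref{nablaL}.

\smallskip
\emph{The pair $ze^2$, $ze'^2$.} Lemma \ref{squares} for the symbol $S^*u$, together with \eqref{real}, gives
\[ \omega(ze^2,ze'^2)=\omega(e^2,e'^2)=\im\big[(e\vert e')^2\big]=0 .\]

\emph{The pair $\nabla\Ls(\lambda^2)$, $ze^2$.} Constants are orthogonal to $ze^2$. By Lemmas \ref{gradG} and \ref{gradL}, it is therefore enough to show that $\omega(\phi^2,ze^2)=0$ for every $\phi=\phi_{\lambda,\zeta}$. Set
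\[ U(z)=u(z^2),\qquad f(z)=\phi(z^2),\qquad g(z)=z\,e(z^2).\]
Then $H_Uf=(H_u\phi)(z^2)=\lambda f-\lambda\zeta$ and $H_Ug=z\,(K_ue)(z^2)=\sigma g$. Moreover $(f\vert g)=0$, since $f$ is even and $g$ is odd. By Lemma \ref{squares}, $\omega(\phi^2,ze^2)=\omega(f^2,g^2)=0$.

\smallskip
\emph{The pair $\nabla\Ls(\lambda^2)$, $\nabla\Ls(\mu^2)$, with $\lambda\neq\mu$.} Choose $\zeta$ adapted to $\lambda$ and $\eta$ adapted to $\mu$. We use the notation of Lemma \ref{gradL}, with primes for the objects attached to $(\mu,\eta)$. By the first case, we only have to prove that $\omega(V,V')=0$. Multiplying $\zeta$ or $\eta$ by $i$ changes the sign of $\zeta^2\bar\eta^2$. So Lemma \ref{GG} gives, for all signs $\varepsilon,\varepsilon'$,
\[ \{G_\varepsilon,G'_{\varepsilon'}\}=\kappa\,\varepsilon\varepsilon'(g_\varepsilon-g'_{\varepsilon'}),\qquad\kappa:=\frac{\im(\zeta^2\bar\eta^2)}{\lambda^2-\mu^2}.\]
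Consequently,
\[ \omega(V,V')=\sum_{\varepsilon,\varepsilon'}g_{-\varepsilon}\,g'_{-\varepsilon'}\{G_\varepsilon,G'_{\varepsilon'}\}
=\kappa\,g_+g_-\sum_{\varepsilon,\varepsilon'}\varepsilon\varepsilon'g'_{-\varepsilon'}-\kappa\,g'_+g'_-\sum_{\varepsilon,\varepsilon'}\varepsilon\varepsilon'g_{-\varepsilon}.\]
On the right, the first sum vanishes on summing over $\varepsilon$, and the second on summing over $\varepsilon'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The three commutation relations follow at once from Propositions \ref{belong} and \ref{isotropic}.

Let $t\mapsto u(t)$ be a solution of \eqref{quad}, continuous in $H^{1/2}_+$. We may assume that the time interval is compact. By the equation, $u$ is $C^1$ with values in $L^2_+$. If $F$ is admissible, we write $F(u(t'))-F(u(t))$ as the integral of $dF$ along a segment, divide by $t'-t$ and let $t'\to t$. This gives $\frac d{dt}F(u)=\{\Ham,F\}(u)$. By Propositions \ref{belong} and \ref{isotropic}, this derivative vanishes whenever $\nabla F(u)\in\Nc_u$.

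We first apply this near a time $t_0$ to the functional $T_p$ of Lemma \ref{gradsigma}, with $p(X)=\big(X-\sigma_k^2(u(t_0))\big)^2$. We obtain $T_p(u(t))=T_p(u(t_0))=0$ for $t$ near $t_0$, so the eigenvalue $\sigma_k^2(u(t_0))$ neither moves nor splits. Thus the $n$-th eigenvalue of $K_{u(t)}^2$, counted with multiplicity, is locally constant wherever it is positive. It is continuous in $t$ by the min-max formula, hence constant. So all the $\sigma_k^2$ are conserved.

We then take $F=\Ls(\lambda^2)$ with $\lambda>\max_t\|H_{u(t)}\|$. By analytic continuation, the function $x\mapsto\Ls(x)$ does not depend on $t$. Its residues $\ell_k$, $k<\infty$, are therefore conserved, and so is $\ell_\infty=\lim_{x\to\infty}x\Ls(x)-\sum_{k<\infty}\ell_k$. \qed

\end{document}
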